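# How Much Speed Does Flow Time Need in Polytope Scheduling?

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the polytope scheduling problem, $n$ jobs arrive online and their processing rates must lie in a packing polytope. For weighted flow time, Im, Kulkarni and Munagala showed that Proportional Fairness is $O(\log n)$-competitive with speed $O(\log n)$, and that deterministic non-clairvoyant algorithms need speed $\Omega(\sqrt{\log n})$. We close this gap, including the leading constant. With speed $(1+\varepsilon)\frac14\ln n$, Proportional Fairness is $(1+1/\varepsilon+o(1))$-competitive. With speed $(1-\varepsilon)\frac14\ln n$, every deterministic non-clairvoyant algorithm has a polynomial competitive ratio. We also show that a constant ratio requires speed $\Omega(\log n)$ even for randomized clairvoyant algorithms. At every fixed non-integer speed $\sigma>1$, the optimal clairvoyant ratio is $\Theta(n^{1/\lceil\sigma\rceil})$.

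## 1. Introduction

### The problem

In the *polytope scheduling problem* (PSP) [IKM18], job $j$ has a release time $r_j\ge0$, a size $p_j>0$ and a weight $w_j>0$. The feasible rate vectors form a polytope
$$P=\{y\ge 0: Ay\le \mathbf 1\},\qquad A\ge 0.$$
A schedule of *speed* $\sigma$ chooses, measurably in $t$, a vector $y(t)\in\sigma P$ supported on the released unfinished jobs. Job $j$ completes at the first time $C_j$ by which it has received $p_j$ units of work. Its *flow time* is $F_j=C_j-r_j$, and the cost of the schedule is $\sum_j w_jF_j$. The model includes unrelated machines, switch scheduling, multidimensional resource allocation and fractional broadcast scheduling.

An online algorithm learns $w_j$ and column $j$ of $A$ at time $r_j$. It is *clairvoyant* if it also learns $p_j$ then. It is *non-clairvoyant* if it learns $p_j$ only when $j$ completes. It is *$\rho$-competitive with speed $\sigma$* if its expected cost is at most $\rho\cdot\mathrm{OPT}$ on every instance with at most $n$ jobs. Here OPT is the optimal offline cost at speed 1.

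### Previous results

Im, Kulkarni and Munagala [IKM18] proved two results for general PSP.

- Proportional Fairness (PF) is $O(\log n)$-competitive with speed $O(\log n)$.
- No deterministic non-clairvoyant algorithm is $O(n^{1-\varepsilon})$-competitive with speed $o(\sqrt{\log n})$.

To my knowledge neither bound has been improved. The $\sqrt{\log n}$ lower bound is still quoted as the state of the art in October 2026 [JLZ26].

Later progress on flow time concerns special polytopes. Chen, Im and Petety [CIP25] give clairvoyant algorithms with constant ratio at speed $1+\varepsilon$ under substitutes conditions. Jäger, Lindermayr and Zondervan [JLZ26] show that PF has constant ratio at speed $2+\varepsilon$ on support-submodular polytopes, and at speed $4+\varepsilon$ on matching polytopes. I know of no earlier result that rules out a clairvoyant algorithm with constant speed and constant ratio for all of PSP.

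### New results

**Theorem 1.** For every fixed $\varepsilon>0$, PF with speed $(1+\varepsilon)\frac14\ln n$ is $(1+1/\varepsilon+o(1))$-competitive as $n\to\infty$. For every $n$, it is $16/7$-competitive with speed $\ln n+7$.

**Theorem 2.** Every deterministic non-clairvoyant algorithm has competitive ratio

- (a) at least $n^{\varepsilon^2/30}$ with speed $(1-\varepsilon)\frac14\ln n$, for fixed $\varepsilon\in(0,1)$ and large $n$;
- (b) at least $n^{1-o(1)}$ with speed $o(\log n)$.

Thus $\frac14\ln n$ is a sharp threshold, and PF attains it.

**Theorem 3.** For $1\le\sigma\le(\ln n)/60$, every randomized clairvoyant algorithm with speed $\sigma$ has competitive ratio at least $n^{1/(12\sigma)}/30000$.

By Theorems 1 and 3, **the speed needed for a constant competitive ratio is $\Theta(\log n)$, with or without clairvoyance and with or without randomization.**

**Theorem 4.** For every fixed non-integer $\sigma>1$, the optimal competitive ratio of clairvoyant algorithms with speed $\sigma$ is $\Theta(n^{1/\lceil\sigma\rceil})$. This holds for both deterministic and randomized algorithms.

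All lower bounds hold with unit weights. The algorithm in Theorem 4 is given $n$ and is not claimed to run in polynomial time.

### The idea: price-setting for ad slots

The starting point is the price-setting mechanism of Feldman, Muthukrishnan, Nikolova and Pál [FMNP08]. They sell ad slots with click rates $d_1>d_2>\cdots$. An allocation is feasible exactly when any $k$ bidders together receive at most $d_1+\dots+d_k$ [HLS77]. Their budgets-only mechanism lowers a price until some bidders, spending their whole budgets, exactly fill a prefix of the slots. It sells that block and continues with the rest.

Suppose bidder $j$ has budget $w_j$ and receives $y_j$ at price $\pi_j=w_j/y_j$. The block prices decrease and every prefix of blocks is tight. Summation by parts therefore shows that every feasible $z$ satisfies
$$\sum_j\pi_jz_j\le\sum_j\pi_jy_j=\sum_jw_j .$$
This is the optimality condition for maximizing $\sum_j w_j\ln y_j$. The extension of the mechanism to arbitrary polytopes is thus PF, with jobs as bidders and weights as budgets. The use of PF for PSP, and of its prices across different times, is due to [IKM18].

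We use both the prices and the slots.

- For Theorem 1, we charge the work that the optimum does at time $s$ at the prices of later times $t$, with weight $1/(t-s)$. Only a range of lags of ratio about $n$ matters, which gives the factor $\ln n$. Cauchy–Schwarz gives the factor $\frac14$.
- For Theorem 2, we use slots with $d_k=\sqrt k-\sqrt{k-1}$, whose prefix constraints give the same constant $\frac14$. We combine slot systems at several time scales so that the optimum can serve all scales at once, while an online algorithm can serve essentially only one.

## 2. The upper bound

At time $t$, PF maximizes $\sum_j w_j\ln y_j$ over $y\in\sigma P$, where the sum is over the released unfinished ("alive") jobs. Let $W(t)$ be their total weight. The cost of PF is $\mathrm{ALG}=\int W(t)\,dt$.

Put $\pi_j(t)=w_j/y_j(t)$ for alive jobs and $\pi_j(t)=0$ otherwise. First-order optimality in the direction of $\sigma z$ gives
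$$\sum_j\pi_j(t)z_j\le W(t)/\sigma\qquad\text{for all }z\in P. \tag{1}$$

**Proposition 5.** For all $\sigma>0$ and $\delta\in(0,1)$,
$$1-\frac{\mathrm{OPT}}{\mathrm{ALG}}\le\left(\sqrt{\frac{\ln(n/\delta^2)}{4\sigma}}+\sqrt{2\delta}\right)^2 .$$

*Proof.* Let $z(s)$ be an optimal schedule, with flow times $F_j^*$. Then $z_j$ is supported on $[r_j,r_j+F_j^*]$ and has integral $p_j$. Define
$$\Gamma=\left\{(t,s): W(t)>0,\ \ \frac{\delta\,\mathrm{ALG}}{nW(t)}\le t-s\le\frac{\mathrm{ALG}}{\delta W(t)}\right\},$$
$$X=\iint_\Gamma\frac{\sum_j\pi_j(t)z_j(s)}{t-s}\,ds\,dt .$$
Applying (1) and integrating first over $s$ gives
$$X\le \frac{\ln(n/\delta^2)}{\sigma}\,\mathrm{ALG}. \tag{2}$$

For a lower bound on $X$, fix a job $j$ and a time $s\in[r_j,r_j+F_j^*]$. Put $G_j=(F_j-F_j^*)_+$. Job $j$ is alive in PF at every $t\in(s,s+G_j)$. Such a $t$ can have $(t,s)\notin\Gamma$ for two reasons.

1. The lag is too small. Then $t-s<\delta\,\mathrm{ALG}/(nw_j)$, since $W(t)\ge w_j$.
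2. The lag is too large. Then $W(t)>\mathrm{ALG}/(\delta F_j)$, since $t-s\le F_j$. By Markov's inequality these times have measure at most $\delta F_j$.

So the set $V=\{t\in(s,s+G_j):(t,s)\in\Gamma\}$ omits from this interval a set of measure at most
$$\mu_j=\frac{\delta\,\mathrm{ALG}}{nw_j}+\delta F_j .$$
Note that $\sum_jw_j\mu_j\le2\delta\,\mathrm{ALG}$. Because $(t-s)^{-1/2}$ is decreasing in $t$,
$$\int_V\frac{dt}{\sqrt{t-s}}\ge2\big(\sqrt{G_j}-\sqrt{\mu_j}\big)_+ .$$
By Cauchy–Schwarz,
$$\left(\int_V\frac{dt}{\sqrt{t-s}}\right)^2\le\int_Vy_j(t)\,dt\int_V\frac{dt}{y_j(t)(t-s)}\le\frac{p_j}{w_j}\int_V\frac{\pi_j(t)}{t-s}\,dt .$$
Multiply by $w_jz_j(s)/p_j$, integrate over $s$, and sum over $j$. This gives
$$X\ge4\sum_jw_j\big(\sqrt{G_j}-\sqrt{\mu_j}\big)_+^2 .$$
The triangle inequality in the $w$-weighted Euclidean norm now yields
$$\sqrt{\sum_jw_jG_j}\le\sqrt{X/4}+\sqrt{2\delta\,\mathrm{ALG}} .$$
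Combine this with (2) and with $\sum_jw_jG_j\ge\mathrm{ALG}-\mathrm{OPT}$. ∎

**Proof of Theorem 1.** For $\sigma=(1+\varepsilon)\frac14\ln n$, take $\delta=1/\ln n$. The right side in Proposition 5 tends to $1/(1+\varepsilon)$, so $\mathrm{ALG}/\mathrm{OPT}\le1+1/\varepsilon+o(1)$.

For $\sigma=\ln n+7$, take $\delta=1/32$. The right side is then at most $(\frac12+\frac14)^2=\frac9{16}$. ∎

## 3. Instances with announcements

In our lower bounds, the optimum can postpone some jobs and later serve them alongside new jobs at no extra cost. A similar effect drives lower bounds for broadcast scheduling [KPV00]. Here the online algorithm learns too late which jobs can be postponed.

Fix a finite family of independent random variables, each uniform on a finite set and each with a fixed *announcement time*. Write $\omega$ for their joint outcome, and $\omega|t$ for the values announced by time $t$.

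Fix also a finite set of job names $j$ with release times $r_j$. The *universe* has one job for each name $j$ and each possible value of $\omega|r_j$. The instance $I(\omega)$ releases the jobs $(j,\omega|r_j)$. This has the following consequence.

> **Agreement.** If a job released at time $r$ belongs to both $I(\omega)$ and $I(\omega')$, then $\omega|r=\omega'|r$.

For each outcome $\omega$ and time $s$, we will specify a polytope $Z(\omega,s)$ of rate vectors supported on $I(\omega)$. Only finitely many different polytopes occur, and every job has positive rate in one of them. Let $P$ be the downward-closed convex hull of their union. Then $P=\{y\ge0:Ay\le\mathbf 1\}$ for a fixed matrix $A\ge0$, and $I(\omega)$ uses the columns of its own jobs.

We may give the algorithm the whole matrix in advance and tell it $\omega|t$ at time $t$. This can only help it.

**Lemma 6.** Fix $t$. For each $\omega$, let $f_\omega$ be a monotone, convex, positively homogeneous function of the rate vector. Suppose that
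$$\mathbb E\big[f_\omega(z)\ \big|\ \omega|t\big]\le\kappa$$
for every value of $\omega|t$, every fixed $\omega'$ and $s$, and every $z\in Z(\omega',s)$. If $y(t)\in\sigma P$ is determined by $\omega|t$, then $\mathbb E f_\omega(y(t))\le\sigma\kappa$.

*Proof.* Condition on $\omega|t$. The conditional expectation of $f_\omega$ is monotone, convex and positively homogeneous. It is therefore at most $\kappa$ on $P$ and at most $\sigma\kappa$ on $\sigma P$. Under the conditioning, $y(t)$ is a fixed point of $\sigma P$. ∎

## 4. The sharp lower bound

### 4.1 One slot system

Let $d_k=\sqrt k-\sqrt{k-1}$ for $1\le k\le m$. For $y\in\mathbb R_{\ge0}^m$ put
$$\|y\|=\max_{S\ne\emptyset}\frac{\sum_{j\in S}y_j}{\sqrt{|S|}},\qquad Q=\{y\ge0:\|y\|\le1\}.$$
Then $Q$ is the polytope of slots with rates $d_1,\dots,d_m$, and it contains every permutation of $d$. Put $H_m=\sum_{k\le m}d_k^2$. We have $H_1=1$. Since $d_k\ge1/(2\sqrt k)$, we also have $H_m\ge\frac14\ln m$.

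Consider a *group* of $m$ jobs with a parameter $\Delta>0$. Against a deterministic non-clairvoyant algorithm, an adversary fixes the sizes by this rule:

> While $k$ jobs of the group are unfinished, wait until one of them has received $\Delta d_k$ work, and declare it complete. In case of a tie, complete only one job.

Since $d_m<\dots<d_1$, the rule is consistent with a fixed size vector that is a permutation of $\Delta d$. If the algorithm never finishes the group, assign the unused sizes arbitrarily. An offline schedule can finish the group in time $\Delta$ using a single vector of $Q$.

The next lemma is a form of the logarithmic makespan lower bound of Shmoys, Wein and Williamson [SWW95], with the constant that we need.

**Lemma 7.** If the algorithm finishes the group by time $t$ using rates $y$ on it, then $\int_0^t\|y(u)\|\,du\ge\Delta H_m$.

*Proof.* Scale so that $\Delta=1$. While $k$ jobs are unfinished, the total work done on the group is at most
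$$X_k=kd_k+\sum_{i>k}d_i .$$
With the convention $d_{m+1}=X_{m+1}=0$, we have $X_k-X_{k+1}=k(d_k-d_{k+1})>0$. The total size of the group is $X_1$.

While the work done lies in $(X_{k+1},X_k]$, at most $k$ jobs are unfinished. During that time, work is done at rate at most $\sqrt k\,\|y\|$. Hence
$$\int_0^t\|y\|\ge\sum_{k=1}^m\sqrt k\,(d_k-d_{k+1})=\sum_{k=1}^md_k^2 . \qquad∎$$

### 4.2 Combining time scales

**Proposition 8.** Let $R,K,m\ge1$ and $B\ge4$ be integers. On unit-weight instances with at most $2K^2RmB^R$ jobs, every deterministic non-clairvoyant algorithm with speed $\sigma$ has competitive ratio at least
$$\frac{B}{4KRm}\left(1-\frac{\sigma(1+1/K)^2}{RH_m}\right). \tag{3}$$
For $m=1$, the same bound holds for randomized clairvoyant algorithms.

*Proof.* **The instance.** Put $M=KR$ and $T=KB^R$. Level $\ell\in\{0,\dots,R-1\}$ has period $\Delta=B^\ell$. It releases a *batch* at each multiple $r$ of $\Delta$ in $[0,T)$. A batch consists of $M$ groups of $m$ unit-weight jobs. The sizes in each group follow the rule of Section 4.1 with parameter $\Delta$.

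There are at most $2MmT=2K^2RmB^R$ jobs. The periods of all batches sum to $RT$.

Each batch has a variable, uniform on $\{1,\dots,M\}$ and announced at time $r+2\Delta$. This variable names the *true* group of the batch. The other groups are *decoys*. We say that

- the true group is *open* during $[r,r+\Delta)$;
- the decoys are *open* during $[r+3\Delta,r+4\Delta)$.

Let $Z(\omega,s)$ be the product of one copy of $Q$ for each group of $I(\omega)$ that is open at time $s$, with all other coordinates zero.

An offline schedule can finish every group while it is open. So for every $\omega$,
$$\mathrm{OPT}\le4Mm\cdot RT. \tag{4}$$

The adversary's decisions up to time $t$ depend only on the algorithm's rates up to time $t$. Hence the algorithm's vector $y(t)$ is determined by $\omega|t$.

Call a batch *timely* at $t$ if $r\le t<r+B\Delta$. Let $f_{\omega,t}(y)$ be the sum of $\|y_G\|$ over the true groups $G$ of the timely batches of $I(\omega)$. Here $y_G$ is the restriction of $y$ to $G$.

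**Claim.** The hypothesis of Lemma 6 holds for $f_{\omega,t}$ with $\kappa=1+1/K$.

Fix $\omega|t$, $\omega'$, $s$ and $z\in Z(\omega',s)$. Let $\mathcal C$ be the set of batches of $I(\omega')$ that are timely at $t$, have a group open at $s$ under $\omega'$, and also belong to $I(\omega)$. This set is determined by $\omega|t$.

Only batches in $\mathcal C$ contribute to $f_{\omega,t}(z)$, so assume $\mathcal C\neq\emptyset$. Each contributes at most 1. It contributes nothing unless its true group under $\omega$ is open at $s$ under $\omega'$.

Call a batch in $\mathcal C$ *early* if $s\in[r,r+\Delta)$, and *late* if $s\in[r+3\Delta,r+4\Delta)$. Each level has at most one batch of each kind. Let $\gamma$ be a batch of the lowest level present in $\mathcal C$, chosen to be early if possible. Consider any other $\beta\in\mathcal C$.

*Case 1: $\beta$ is late.* Its announcement time satisfies $r_\beta+2\Delta_\beta\le s-\Delta_\beta$. If $\gamma$ has the same level as $\beta$, then $\gamma$ is early, so $r_\gamma>s-\Delta_\beta$. If $\gamma$ has a lower level, then $r_\gamma>s-4\Delta_\gamma\ge s-\Delta_\beta$.

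In both cases the variable of $\beta$ is announced before $r_\gamma$. By Agreement applied to $\gamma$, it has the same value in $\omega$ and $\omega'$. The open groups of $\beta$ are therefore decoys under $\omega$ too, and $\beta$ contributes 0.

*Case 2: $\beta$ is early.* Then $\beta$ has a higher level than $\gamma$. Since $\gamma$ is timely,
$$t<r_\gamma+B\Delta_\gamma\le s+\Delta_\beta<r_\beta+2\Delta_\beta .$$
So the variable of $\beta$ has not been announced by time $t$. The single open group of $\beta$ is true under $\omega$ with conditional probability $1/M$.

Case 2 applies to at most $R-1$ batches. The conditional expectation is thus at most $1+(R-1)/M\le1+1/K$, which proves the claim.

**Counting.** Call a batch *served* if its true group is finished by time $r+B\Delta$. No batch is timely after time $T+B^R=(1+1/K)T$. Lemmas 6 and 7 give
$$H_m\,\mathbb E\sum_{\beta\text{ served}}\Delta_\beta\le\int\mathbb E f_{\omega,t}(y(t))\,dt\le\sigma(1+1/K)^2T .$$
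Every unserved batch $\beta$ contains a job with flow time at least $B\Delta_\beta$. Hence
$$\mathbb E\,\mathrm{ALG}\ge B\left(RT-\frac{\sigma(1+1/K)^2T}{H_m}\right).$$
Some $\omega$ has at least this cost. Dividing by (4) proves (3).

If $m=1$, every size equals the period of its batch and can be disclosed in advance. For a randomized algorithm, apply the bound for each fixing of its random choices and average before choosing $\omega$. ∎

**Proof of Theorem 2.** (a) Take
$$K=R=\lceil12/\varepsilon\rceil,\qquad B=\left\lfloor\left(\frac n{2R^3}\right)^{1/(R+1)}\right\rfloor,\qquad m=\lceil B^{1-\varepsilon/2}\rceil\le B .$$
There are at most $n$ jobs, and
$$RH_m\ge(1-o(1))\left(1-\frac\varepsilon2\right)\frac R{R+1}\cdot\frac{\ln n}4 .$$
The quantity subtracted from 1 in (3) is therefore at most
$$(1+o(1))\,\frac{1-\varepsilon}{1-\varepsilon/2}\left(1+\frac1R\right)^3\le(1+o(1))\,e^{-\varepsilon/2+3/R}\le(1+o(1))\,e^{-\varepsilon/4}.$$
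So (3) is $\Omega_\varepsilon(B^{\varepsilon/2})$. Since $R+1\le14/\varepsilon$, this is $\Omega_\varepsilon(n^{\varepsilon^2/28})$, which exceeds $n^{\varepsilon^2/30}$ for large $n$.

(b) Take $R=K=1$, $m=\lceil e^{32\sigma}\rceil=n^{o(1)}$ and $B=\lfloor n/(2m)\rfloor$. Then $H_m\ge8\sigma$, so (3) is at least $B/(8m)=n^{1-o(1)}$. ∎

**Proof of the lower bound in Theorem 4.** Take $m=1$ and $R=\lfloor\sigma\rfloor+1$. Choose a constant $K$ with $\sigma(1+1/K)^2<R$, and let $B=\lfloor(n/(2K^2R))^{1/R}\rfloor$. Then (3) is $\Omega_\sigma(n^{1/R})$. ∎

## 5. Clairvoyant algorithms need logarithmic speed

Proposition 8 loses a factor equal to the number of groups per batch, and that number grows with the number of levels. To avoid this loss, we now arrange the decoys in a binary tree and announce one bit at a time.

**Proof of Theorem 3.** Put
$$L=\lfloor\tfrac13\log_9n\rfloor,\qquad T=9^{2L},\qquad g=\lfloor L/(4\sigma)\rfloor-2 .$$
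The assumption $1\le\sigma\le(\ln n)/60$ gives $L\ge9\sigma-1\ge8\sigma$. Hence $0\le g\le L$.

**The instance.** For each $i\in\{0,\dots,T-1\}$ there is a uniformly random string $\omega^i\in\{0,1\}^L$. Its $k$-th bit is announced at time $i+9^k$.

At time $i$ we release a *bundle* $(i,v)$ for every binary string $v$ of length $\ell\in\{1,\dots,L\}$. The bundle consists of $9^{L-\ell}$ jobs of unit size and unit weight. The number of jobs is
$$T\sum_{\ell=1}^L2^\ell9^{L-\ell}\le9^{3L}\le n .$$

The bundle $(i,v)$ is *true* if $v$ is a prefix of $\omega^i$. Otherwise it is a *decoy*. The *scale* of a decoy is $h=k+\ell$, where $k$ is the first position at which $v$ differs from $\omega^i$. We need two facts about scales.

- (S1) We have $9^k\le3^h$, because $k\le\ell$.
- (S2) Among decoys with the same $i$ and the same scale, no string is a proper prefix of another. Indeed, two such strings would have the same $k$ and different lengths.

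The *reference schedule* for $\omega$ runs the jobs of a true bundle at rate 1 during $[i,i+1)$. It runs the jobs of a decoy of scale $h$ at rate $3^{-h}$ during $[i+2\cdot3^h,\ i+3^{h+1})$. Let $Z(\omega,s)$ consist of its rate vector at time $s$.

For given $i$, $\ell$ and $k$ there are $2^{\ell-k}$ decoys. So in the reference schedule, the bundles with given $i$ and $\ell$ cost
$$9^{L-\ell}\Big(1+\sum_{k=1}^\ell2^{\ell-k}3^{k+\ell+1}\Big)=9^L\Big(9^{-\ell}+3\sum_{k=1}^\ell(2/3)^{\ell-k}\Big)\le10\cdot9^L .$$
Thus for every $\omega$,
$$\mathrm{OPT}\le10\cdot9^L\,TL. \tag{5}$$

Call a bundle $(i,v)$ with $|v|=\ell$ *timely* at $t$ if $i\le t<i+9^{\ell+g}$. Let $f_{\omega,t}(y)$ be the sum, over the timely true bundles of $I(\omega)$, of the largest rate of a job in the bundle.

**Claim.** The hypothesis of Lemma 6 holds for $f_{\omega,t}$ with $\kappa=g+2$.

Fix $\omega|t$, $\omega'$ and $s$. The reference vector for $(\omega',s)$ runs two kinds of bundles, which we treat separately.

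*Decoys of $\omega'$.* We show that these contribute at most 1 for every $\omega$. Consider the decoys of $\omega'$ that run at time $s$ and also belong to $I(\omega)$. Let $h_0$ be their smallest scale under $\omega'$. One of them is then released at a time $i_0>s-3^{h_0+1}$.

Let $(i,v)$ be one of them with scale $h>h_0$ and first disagreement $k$. Since $i\le s-2\cdot 3^h$, (S1) gives
$$i+9^k\le s-3^h\le s-3^{h_0+1}<i_0 .$$
By Agreement, bit $k$ of string $i$ is the same in $\omega$ and $\omega'$. So $(i,v)$ is a decoy under $\omega$ too, and it contributes nothing.

The running decoys of scale $h_0$ have $i\in(s-3^{h_0+1},\,s-2\cdot3^{h_0}]$, which allows at most $3^{h_0}$ values of $i$. By (S2), for each $i$ at most one of them is true under $\omega$. Each runs at rate $3^{-h_0}$, so together they contribute at most 1.

*True bundles of $\omega'$.* Those that run at time $s$ have $i=\lfloor s\rfloor$, and there is at most one of each length. Let $k$ now be the number of bits of $\omega^i$ announced by time $t$.

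A timely bundle of length $\ell\le k$ satisfies $9^k\le t-i<9^{\ell+g}$. This allows at most $g$ lengths. The bundle of length $\ell>k$ is true under $\omega$ with conditional probability at most $2^{k-\ell}$. These probabilities sum to at most 1.

The total conditional expectation is at most $1+g+1$, which proves the claim.

**Counting.** Fix the algorithm's random choices, so that $y(t)$ is determined by $\omega|t$. Call a true bundle *served* if at least one of its jobs has flow time at most $9^{\ell+g}$. Each served bundle contributes at least 1 to $\int f_{\omega,t}(y(t))\,dt$.

No bundle is timely after time $2T$. By Lemma 6, the expected number of served bundles is at most $2T\sigma(g+2)\le TL/2$.

There are $TL$ true bundles, and each unserved one costs at least $9^{L-\ell}\cdot9^{\ell+g}=9^{L+g}$. Hence $\mathbb E\,\mathrm{ALG}\ge9^{L+g}\,TL/2$.

Average over the algorithm's random choices, choose a worst $\omega$, and divide by (5). The competitive ratio is at least $9^g/20$. Finally,
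$$g\ge\frac{\log_9n}{12\sigma}-\frac{13}4\qquad\text{and}\qquad20\cdot9^{13/4}<30000 . \qquad∎$$

## 6. A matching clairvoyant algorithm

**Proposition 9.** For every integer $R\ge0$ and every $\delta\in(0,1]$, there is a deterministic clairvoyant algorithm with speed
$$R(1+\delta)(1+2\delta)+(R+1)\delta$$
and competitive ratio $O\big((R+1)\,\delta^{-4}\,n^{1/(R+1)}\big)$.

Taking $R=\lfloor\sigma\rfloor$ and $\delta$ small enough completes the proof of Theorem 4. The algorithm uses the maximum-weight subset step of Hall, Schulz, Shmoys and Wein [HSSW97], applied to blocks defined by job counts.

*Proof.* Let $z$ be an optimal schedule, extended by zero to negative times, with flow times $F_j^*$. For a job set $J$, let $\Phi(J)$ be its optimal total weighted completion time at speed 1 when all its jobs are available at time 0 with their full sizes.

If all jobs of $J$ are released by time $t$, then
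$$\Phi(J)\le2\sum_{j\in J}w_j\,(t-r_j+F_j^*). \tag{6}$$
To see this, run $\frac12\big(z(t-x/2)+z(t+x/2)\big)$ at time $x$. By time $x$, this has done all the work that $z$ does in $[t-x/2,\,t+x/2]$. So it finishes $j$ by time $2\max\{t-r_j,F_j^*\}$.

**Blocks.** Let $B=\lceil n^{1/(R+1)}\rceil$, and number the jobs in order of release. For $0\le i\le R$, cut this sequence into consecutive *level-$i$ blocks* of $B^i$ jobs. A block of level $i\ge1$ is the parent of $B$ blocks of level $i-1$.

A block $G$ *closes* at the release time $t_G$ of its last job. An incomplete final block never closes. Simultaneous closings are handled in job order, with children before parents. The *span* of $G$ is the interval from its first release to $t_G$, and $D_G$ is the length of the span.

When $G$ closes, we define sets $S_G$ and $U_G$.

- At level 0, put $S_G=\emptyset$ and $U_G=G$.
- At a higher level, let $V_G$ consist of the unfinished jobs in the sets $U_{G'}$ of the children $G'$ of $G$. Let $S_G$ be a maximum-weight subset of $V_G$ whose size vector $p_{S_G}$ lies in $(1+\delta)D_GP$. Put $U_G=V_G\setminus S_G$.

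The sets $S_G$ are pairwise disjoint. The algorithm adds up the rate vectors of a pool and $R$ servers, and discards any work assigned to finished jobs.

**The pool.** A closed block is *maximal* if it has no closed parent. At any time, each level has at most $B$ maximal blocks. While $G$ is maximal, run a schedule attaining $\Phi(U_G)$ at speed $\delta/B$. The pool thus uses speed at most $(R+1)\delta$. Each job stays in the pool from its release until it finishes or enters some $S_G$.

Write $\mathrm{OPT}_G=\sum_{j\in G}w_jF_j^*$. The optimum processes all jobs of $V_G$ with $F_j^*\le\delta D_G$ within an interval of length $(1+\delta)D_G$. These jobs therefore form a candidate for $S_G$. It follows that
$$D_G\,w(U_G)\le D_G\,w\big(\{j\in V_G:F_j^*>\delta D_G\}\big)\le\mathrm{OPT}_G/\delta .$$
The bound $D_G\,w(U_G)\le\mathrm{OPT}_G/\delta$ also holds at level 0, where $D_G=0$. By (6), $\Phi(U_G)\le4\,\mathrm{OPT}_G/\delta$.

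Let $Y$ be the total weighted time that jobs spend in the pool. Summing over all closed blocks,
$$Y\le\frac B\delta\sum_G\Phi(U_G)\le\frac{4(R+1)B}{\delta^2}\,\mathrm{OPT}. \tag{7}$$

**The servers.** Each level $i\ge1$ has one server. When a level-$i$ block $G$ closes with $S_G\ne\emptyset$, which implies $D_G>0$, this server receives a task of virtual length $D_G$.

Let $q$ be a schedule attaining $\Phi(S_G)$, with completion times $c_j$. At virtual time $\theta\in[0,D_G]$, the task uses the rate vector
$$p_{S_G}/D_G+\delta\,q(\delta\theta)\in(1+2\delta)P .$$
So $j\in S_G$ is finished by virtual time $\min\{D_G,c_j/\delta\}$. The server always advances its newest unfinished task, at virtual speed $1+\delta$. It therefore uses speed $(1+\delta)(1+2\delta)$.

Consider the level-$i$ blocks that close after $G$ and by time $t_G+x$. Their spans lie in $[t_G,t_G+x]$ and have disjoint interiors, so their tasks have total length at most $x$. By time $t_G+x$, the task of $G$ has thus advanced by at least $\min\{D_G,\delta x\}$. Hence each $j\in S_G$ finishes by time $t_G+c_j/\delta^2$.

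For $j\in S_G$, the quantity $t_G-r_j$ is the time that $j$ spent in the pool. So (6) gives
$$\mathrm{ALG}\le Y+\delta^{-2}\sum_G\Phi(S_G)\le Y+2\delta^{-2}(Y+\mathrm{OPT}).$$
Together with (7), this proves the proposition. ∎

## 7. What remains open

The leading constant $\frac14$ is established only for deterministic non-clairvoyant algorithms. In the other three models, the required speed is determined up to a constant factor.

At a fixed integer speed $\sigma$, Propositions 8 and 9 place the clairvoyant ratio between $\Omega(n^{1/(\sigma+1)})$ and $O(n^{1/\sigma})$.

The lower bounds use polytopes with many constraints, as general PSP permits. They do not settle structured cases such as multidimensional scheduling with few resources.
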